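\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Oracle inequalities in the monotone single index model\\ and their computational threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least squares estimator in the monotone single index model withstands misspecification: if the regression function lies at $L_2$-distance $\delta$ from the model, its squared error is at most of order $\delta^2+n^{-2/3}+d\log n/n$. No efficient algorithm is known for this estimator, and we determine when a computable one can satisfy the same oracle inequality. For Gaussian covariates the answer is a threshold in the mean absolute deviation $\lambda$ of the signal, valid for every monotone ridge function. If $\lambda$ exceeds $\delta$ and the statistical error by a logarithmic factor, a tuning-free estimator running in nearly linear time satisfies the oracle inequality, with the same remainder. If $\lambda$ falls short of $\delta$ by a polylogarithmic factor, no statistical query algorithm of polynomial complexity improves on a constant fit. In this sense the worst-case squared error in polynomial time is $\delta^{1+o(1)}$ instead of $\delta^2$, and the oracle inequality costs $d^{\Theta(\log(1/\delta))}$. We also find the trade-off between these two extremes, and prove a polynomial-time oracle inequality for every log-concave design when the signal is not too weak.
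\end{abstract}

\section{Introduction}

\subsection{The monotone single index model as an approximation}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with $X\in\RR^d$, and let $g_0(x)=E(Y|X=x)$. The monotone single index model describes $g_0$ by a function $\Psi(\alpha^Tx)$, with an unknown unit vector $\alpha$ and an unknown non-decreasing ridge function $\Psi$. It covers generalized linear models, binary choice and current status regression.

Balabdaoui, Durot and Jankowski (2019) proved that the least squares estimator (LSE) of $g_0$ converges at the rate $n^{1/3}$. Their characterization of the LSE involves the orderings of the sample along all directions, of which there are about $n^{2(d-1)}$. They therefore also studied cheaper plug-in procedures, such as isotonic regression along the linear estimator of Brillinger (1983), and obtained the same rate for Lipschitz ridge functions.

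Both results take the model to be exact. When it is only an approximation, the two procedures behave differently. Write $\mc G$ for the model and $\|\cdot\|$ for the $L_2$-norm under the law $\QQ$ of $X$. For bounded responses, the LSE satisfies the oracle inequality
\begin{equation}\label{eq:oracle}
\|\hat g-g_0\|^2\le C\inf_{g\in\mc G}\|g-g_0\|^2+Cr_n^2,\qquad r_n^2=n^{-2/3}+\frac{d\log n}{n},
\end{equation}
whatever $g_0$ may be. The plug-in estimator does not. If $X$ is standard Gaussian and $g_0(x)=\frac14+\frac12\one_{\{x_1>0\}}+\delta\operatorname{sign}(x_2)$, the linear estimator is tilted by an angle of order $\delta$. Its squared error is then of order $\delta$ rather than $\delta^2$. This raises the question that we study: when can an estimator computable in polynomial time satisfy \eqref{eq:oracle}?

\subsection{Computable estimators}

The Isotron algorithms of Kalai and Sastry (2009) and Kakade et al.\ (2011) were analyzed under the model, as were the score estimators of Groeneboom and Hendrickx (2018) and Balabdaoui, Groeneboom and Hendrickx (2019). Misspecification has mainly been studied in learning theory, under the name of agnostic learning. Gollakota et al.\ (2023) bound the squared loss by a multiple of the square root of the optimal loss, with a factor that grows with the Lipschitz constant of the ridge function. A series of papers aims instead at
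\begin{equation}\label{eq:total}
E\{Y-\hat g(X)\}^2\le C\inf_{g\in\mc G}E\{Y-g(X)\}^2+\eps .
\end{equation}
Zarifis et al.\ (2024) obtain this for a restricted family of ridge functions. For Gaussian covariates, Zarifis et al.\ (2025) treat a general known monotone ridge function, and Wang et al.\ (2025) an unknown one. Zheng (2026) treats halfspaces under log-concave designs. See Diakonikolas, Kane and Ma (2026) and Diakonikolas, Iakovidis, Kane and Ma (2026) for multi-index models.

Now $E\{Y-g(X)\}^2=E\Var(Y|X)+\|g-g_0\|^2$. Thus \eqref{eq:total} allows an error of the size of the noise variance, even when the model holds. For noisy responses it is much weaker than \eqref{eq:oracle}. We shall see that the two guarantees also differ in computational cost.

\subsection{Contents of the paper}

Let $g\in\mc G$ be at distance $\delta$ from $g_0$, and measure the strength of the signal by
\[
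\lambda(g)=\min_{a\in\RR}E|g(X)-a| .
\]
Our main results, Theorems \ref{th:above} and \ref{th:below}, show that for Gaussian covariates there is a computational threshold at $\lambda(g)\approx\delta$, up to logarithmic factors, for every monotone ridge function. Above it, \eqref{eq:oracle} is attained in nearly linear time, without smoothness assumptions or tuning parameters. Below it, statistical query algorithms of polynomial complexity do no better than a constant fit. The LSE improves on a constant as soon as the \emph{standard deviation} of $g(X)$ is large compared with $\delta$. For a ridge function that varies only in the tails of the index, this standard deviation can be of order $\lambda(g)^{1/2}$, so the gap is polynomial.

We then show how the gap closes as more time is allowed (Theorem \ref{th:modulus} and Corollary \ref{cor:rate}). With $L=\log(1/\delta)$, complexity $d^{\Theta(k)}$ corresponds to a worst-case squared error $\delta\{\Theta(k/L)\}^{k/2}$, and the value $\delta^2$ is reached when $k$ is of order $L$. Finally, Theorem \ref{th:lc} extends the positive results, with a cruder threshold and remainder, to an arbitrary unknown log-concave design.

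Several ideas are borrowed. Local steps weighted by a smoothed derivative of the ridge function, and a version of Lemma \ref{lem:gauss}(b), are due to Zarifis et al.\ (2025). The spectral step in Section \ref{sec:spectral} is a higher-degree form of that of Wang et al.\ (2025). The lower bounds use the hidden direction method of Diakonikolas, Kane and Stewart (2017), a duality argument as in Diakonikolas et al.\ (2021), and the counting argument of Sz\"or\'enyi (2009). Halfspaces of small probability were shown to be hard to learn under other noise models by Diakonikolas et al.\ (2022, 2023). Conditional low-degree moments were used by Diakonikolas et al.\ (2025) to describe the complexity of agnostic learning of multi-index models.

Section \ref{sec:lse} records the oracle inequality of the LSE. Sections \ref{sec:above} and \ref{sec:below} treat the two sides of the threshold, and Section \ref{sec:lc} treats log-concave designs. The proofs occupy Sections \ref{sec:pf1} to \ref{sec:pf3}.

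\section{The oracle inequality of the least squares estimator}\label{sec:lse}

Throughout, $d\ge2$, $|\cdot|$ is the Euclidean norm, and $c,C$ are positive universal constants that may change from line to line. Running times count arithmetic operations on real numbers. We use the following assumptions.
\begin{itemize}
\item[(A1).] The response $Y$ takes values in $[0,1]$.
\item[(A2).] The covariate $X$ is standard Gaussian.
\item[(A3).] The covariate $X$ has a log-concave density on $\RR^d$.
\end{itemize}
Let $\mc M$ be the class of non-decreasing functions from $\RR$ to $[0,1]$. For a unit vector $\beta$, let $\mc G_\beta=\{x\mapsto\Psi(\beta^Tx):\Psi\in\mc M\}$, and let $\mc G=\bigcup_\beta\mc G_\beta$. The least squares criterion is $h_n(g)=\sum_i\{Y_i-g(X_i)\}^2$. A minimizer $\hat g_\beta(x)=\hat\Psi_\beta(\beta^Tx)$ over $\mc G_\beta$ is obtained by sorting and pooling adjacent violators. We write $g_\beta$ for the $L_2(\QQ)$-projection of $g_0$ on the convex set $\mc G_\beta$.

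\begin{prop}\label{prop:lse}
Assume (A1). For any distribution of $X$, the following holds with probability at least $1-Cn^{-2}$.
\begin{itemize}
\item[(a)] For every $\mc G'\subset\mc G$ and every minimizer $\hat g$ of $h_n$ over $\mc G'$, we have $\|\hat g-g_0\|^2\le3\inf_{g\in\mc G'}\|g-g_0\|^2+Cr_n^2$.
\item[(b)] For every unit vector $\beta$, we have $\|\hat g_\beta-g_\beta\|\le Cr_n$.
\end{itemize}
\end{prop}

The proof uses standard empirical process theory. Taking $\mc G'=\mc G$ gives \eqref{eq:oracle}, which is our benchmark.

\section{A computable estimator above the threshold}\label{sec:above}

\subsection{Construction of the estimator}

Put $\eta_j=\sqrt2\,(7/8)^j$ and $J=\lceil8\log(2n)\rceil$, so that $\eta_J\le1/n$. The first half of the sample is used for all isotonic fits $\hat\Psi_\beta$. The second half is divided into batches $I_0,\dots,I_J$ of equal size $m$.
\begin{enumerate}
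\item Let $\tilde\alpha$ be the unit vector along $\sum_{i\in I_0}Y_iX_i$. This is the linear estimator.
\item For each $l\in\{0,\dots,J\}$, set $\beta_{l,l}=\tilde\alpha$. Then, for $j=l,\dots,J-1$, write $\beta=\beta_{l,j}$ and $\eta=\eta_j$, and compute
\begin{align*}
w(u)&=\{\hat\Psi_\beta(u+\eta)-\hat\Psi_\beta(u-\eta)\}\one_{\{|u|\le1/\eta\}},\\
z&=\frac1m\sum_{i\in I_{j+1}}Y_i\,w(\beta^TX_i)\,(X_i-\beta\beta^TX_i).
\end{align*}
Let $\beta_{l,j+1}$ be the unit vector along $\beta+\eta z/(4|z|)$. If $z=0$, replace it by any non-zero vector orthogonal to $\beta$.
\item Among the fits $\hat g_\beta$ with $\beta\in\{\beta_{l,j}\}$, let $\tilde g_n$ be one with the smallest residual sum of squares on the first half of the sample.
\end{enumerate}
Thus $\tilde g_n$ is the LSE restricted to $O(\log^2n)$ directions. It belongs to $\mc G$ and costs $O(n(d+\log n)\log^2n)$ operations.

\subsection{Convergence of the estimator}

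\begin{theorem}\label{th:above}
Assume (A1) and (A2). With probability at least $1-C/n$, the following holds for every $g\in\mc G$ such that $\delta_n:=\|g-g_0\|+r_n\le1/2$.
\begin{itemize}
\item[(a)] We have $\|\tilde g_n-g_0\|^2\le C\delta_n$.
\item[(b)] If $\lambda(g)\ge C\delta_n\sqrt{\log(1/\delta_n)}$, then $\|\tilde g_n-g_0\|^2\le C\|g-g_0\|^2+Cr_n^2$.
\end{itemize}
\end{theorem}

The ridge function may have jumps, flat parts or a singular component, and the constants do not depend on it. The proof shows that $\lambda(g)$ can be replaced in (b) by $\Cov(g(X),\alpha^TX)$, the quantity that governs the linear estimator.

\section{Estimation below the threshold}\label{sec:below}

\subsection{A computational lower bound}

We use the statistical query model of Kearns (1998). An algorithm with tolerance $\tau$ adaptively chooses functions $q$ with values in $[0,1]$, and receives for each a number within $\tau$ of $Eq(X,Y)$. This is the accuracy of an average of $\tau^{-2}$ observations. The algorithm may be randomized, and may return any function $\hat g\in L_2(\QQ)$. We call it \emph{$k$-limited} if it makes at most $e^{\sqrt d/16}$ queries, with tolerance $2d^{-(k+1)/8}$. An algorithm with polynomially many queries and inverse polynomial tolerance is $k$-limited for some fixed $k$ and all large $d$.

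\begin{theorem}\label{th:below}
Let $d\ge C$, $\delta\in(0,1)$, $L=\log(1/\delta)$ and $1\le k\le\min(L,d^{1/4})$. Let $\Psi\in\mc M$ be such that, under (A2), the functions $g(x)=\Psi(\alpha^Tx)$ satisfy
\[
\lambda(g)\le\delta\,(ck/L)^{k/2}.
\]
For every $k$-limited algorithm, there are a unit vector $\alpha$, a distribution with (A2), $Y\in\{0,1\}$ and $\sup_x|g_0(x)-\Psi(\alpha^Tx)|\le\delta$, and valid answers to the queries, for which
\[
\|\hat g-g_0\|^2\ge(1-d^{-1/4})\Var g_0(X)
\]
with probability at least $1/2$.
\end{theorem}

Note that $\Var g_0(X)$ is the squared error of the best constant. The algorithm is allowed to know $\Psi$ and $\delta$, and the misspecification is uniformly small. For $\Psi=\one_{(t,\infty)}$ with a suitable $t$, the lower bound is $\delta$ up to a power of $L$. The same is true for the $1$-Lipschitz function $\Psi(a)=\min\{(a-t)_+,1\}$. On the same distributions, the LSE has squared error at most $3\delta^2+Cr_n^2$.

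\subsection{Trading time for accuracy}\label{sec:trade}

Let $H_0,H_1,\dots$ be the orthonormal Hermite polynomials, and let $W,Z$ be independent standard Gaussian variables. For $\Psi\in\mc M$ and $\theta\in[0,\pi/2]$, expand
\begin{equation}\label{eq:expand}
\Psi(W\cos\theta+Z\sin\theta)=\sum_{j\ge0}a_j(W)H_j(Z),\qquad\text{and set}\qquad s_k(\theta)^2=\sum_{j=1}^kEa_j(W)^2 .
\end{equation}
Here $a_0\in\mc M$. The number $s_\infty(\theta)$ is the error caused by using an index at angle $\theta$ from the correct one, and $s_k(\theta)$ is the part of this error that polynomials of degree $k$ can detect. Define the modulus
\[
\omega_k(\Psi,x)=\sup\{s_\infty(\theta):\ 0\le\theta\le\pi/2,\ s_k(\theta)\le x\}.
\]
It describes the attainable error separately for each ridge function. Lower bounds below have the same meaning as in Theorem \ref{th:below}.

\begin{theorem}\label{th:modulus}
Assume (A1) and (A2), and let $k\ge1$.
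\begin{itemize}
\item[(a)] For each $\eps\in(0,1/2)$ there is an estimator $\hat g\in\mc G$, using $(d^k/\eps)^C$ observations and operations, such that with probability at least $1-\eps$, for all $g=\Psi(\alpha^T\cdot)\in\mc G$ and with $\delta=\|g-g_0\|$,
\[
\|\hat g-g_0\|\le C\{\omega_k(\Psi,10(\delta+\eps))+\delta+\eps\}.
\]
\item[(b)] Let $d\ge\max(C,k^4)$, $\Psi\in\mc M$ and $\delta>0$. For every $k$-limited algorithm there are a unit vector $\alpha$ and a distribution with $\|\Psi(\alpha^T\cdot)-g_0\|\le\delta$ for which
\[
\|\hat g-g_0\|\ge\tfrac12\,\omega_k(\Psi,8^{-k}\delta)-\delta .
\]
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:rate}
Let $0<\delta\le c$, $L=\log(1/\delta)$ and $d\ge L^4$. Consider all distributions satisfying (A1) and (A2) for which $g_0$ is within distance $\delta$ of some $g\in\mc G$.
\begin{itemize}
\item[(a)] For odd $k\le cL$, a squared error $\delta(Ck/L)^{k/2}$ can be guaranteed in time $(d^k/\delta)^C$. No $k$-limited algorithm guarantees less than $\delta(ck/L)^{k/2}$.
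\item[(b)] A squared error $C\delta^2$ can be guaranteed in time $d^{CL}$. For $k\le cL$, no $k$-limited algorithm guarantees $\delta^{3/2}$.
\end{itemize}
\end{cor}

\begin{rem}
The lower bounds are unconditional within the statistical query model, but they do not apply to arbitrary algorithms. They concern the effect of misspecification; we do not claim that the term $r_n$ in the condition of Theorem \ref{th:above}(b) is necessary.
\end{rem}

\section{Log-concave designs}\label{sec:lc}

Without elliptic symmetry the linear estimator may be inconsistent, and a different procedure is needed. We first define one more feature of $g\in\mc G$. Write $g(X)=\Psi(A)$, where $A$ is the index standardized to mean zero and variance one, with distribution function $F$ and density $f$. Given $\eps>0$, let $\kappa(g)$ be the largest $\kappa\le1$ such that
\[
\min\{F(a),1-F(a)\}\ge\kappa f(a)
\]
at all points of increase $a$ of $\Psi$ with $\eps\le F(a)\le1-\eps$. For every $\Psi$, we have $\kappa(g)\ge c$ if $A$ is Laplace or logistic, and $\kappa(g)\ge c/\sqrt{\log(1/\eps)}$ if $A$ is Gaussian. Under (A3) we have $f\le1$, so $\kappa(g)\ge u$ whenever $\Psi$ varies only between the quantiles of orders $u$ and $1-u$.

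\begin{theorem}\label{th:lc}
Assume (A1) and (A3), the law of $X$ being unknown, and let $0<\eps\le c$. There is an estimator $\hat g$, using $(d/\eps)^C$ observations and operations, such that with probability at least $1-\eps$ the following holds for every $g\in\mc G$, with $\delta=\|g-g_0\|$.
\begin{itemize}
\item[(a)] We have $\|\hat g-g_0\|^2\le C(\delta+\eps)$.
\item[(b)] If $\delta+\eps\le c\,\lambda(g)^5\kappa(g)/\log(1/\eps)$, then $\|\hat g-g_0\|^2\le C(\delta^2+\eps)$.
\end{itemize}
\end{theorem}

The constants depend neither on the design nor on the ridge function. By Corollary \ref{cor:rate}, the exponent of $\delta$ in (a) cannot be improved by statistical query algorithms of polynomial complexity, and some condition is needed in (b). We have not optimized the exponent $5$. The estimator, described in Section \ref{sec:lcalg}, is a step function of a linear index but is not constrained to be monotone.

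\section{Proofs of Proposition \ref{prop:lse} and Theorem \ref{th:above}}\label{sec:pf1}

\subsection{The main steps of the proof of Theorem \ref{th:above}}

Above the threshold, the linear estimator is close enough to $\alpha$ for $s_1$ and $s_\infty$ to be comparable. At each later step, either $s_1\le C\delta_n$, in which case the current direction is good enough, or the vector $z$ points towards $\alpha$ and the angle shrinks by a fixed factor. We need two preparatory lemmas; parts (c)--(e) of the first are for Section \ref{sec:pf2}. We write $\varphi$ for the standard Gaussian density.

\begin{lemma}\label{lem:gauss}
Let $\Psi\in\mc M$, $\gamma=E\{Z\Psi(Z)\}$, $\lambda=E|\Psi(Z)-\Psi(0)|$, $\theta\in[0,\pi/2]$ and $t\ge1$.
\begin{itemize}
\item[(a)] We have $\lambda/2\le\gamma\le1$ and $s_\infty(\theta)^2\le\gamma\sin\theta$.
\item[(b)] If $t\sin\theta\le1$, then $s_\infty(\theta)\le C\{s_1(\theta)+e^{-t^2/4}\}$.
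\item[(c)] If $k\ge Ct^2$, then $s_\infty(\theta)\le C\{s_k(\theta)+e^{-t^2/4}\}$.
\item[(d)] If $k$ is odd and $s_k(\theta)\le x<1$, then $s_\infty(\theta)^2\le6x\{2k/\log(1/x)\}^{k/2}$.
\item[(e)] If $\lambda\le x$ and $k\le\log(1/x)$, then $s_k(\pi/2)\le x\{2e\log(1/x)/k\}^{k/2}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\alpha=\beta\cos\theta+v\sin\theta$ with $\theta\in[0,\pi/2]$, where $\beta$ is a unit vector and $u,v$ are unit vectors orthogonal to $\beta$. Suppose that $|\alpha-\beta|\le\eta$, and let $\beta'$ be the unit vector along $\beta+\eta u/4$. If $|\alpha-\beta|\le\eta/2$ or $u^Tv\ge0.9$, then $|\alpha-\beta'|\le7\eta/8$.
\end{lemma}

\begin{proof}
Projection on the unit ball is a contraction, so $|\alpha-\beta'|\le|\alpha-\beta-\eta u/4|$. This settles the first case. In the second, put $\rho=|\alpha-\beta|$, so that $\sin\theta\ge\rho/\sqrt2$. Then $|\alpha-\beta'|^2\le\rho^2-0.3\eta\rho+\eta^2/16$, which is less than $(7\eta/8)^2$ for $0\le\rho\le\eta$.
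\end{proof}

\subsection{Proof of Proposition \ref{prop:lse}}

We use the following case of Theorem 19.3 in Gy\"orfi et al.\ (2002). Let $\mc F$ be a class of functions with $|f|\le1$ and $Pf^2\le4Pf$, whose $L_2(P_n)$-entropy is at most $H(u)$ for every sample. Suppose that $a\ge C/n$ and that $\int_0^{\sqrt x}H(u)^{1/2}du\le c\sqrt n\,x$ for all $x\ge a/8$. Then, with probability at least $1-60e^{-cna}$, we have $|P_nf-Pf|\le(a+Pf)/2$ for all $f\in\mc F$.

Let $\mc F$ consist of the functions $f=(y-g)^2-(y-g')^2$, where $g,g'\in\mc G\cup\{g_0\}$ and $Pf\ge\|g-g'\|^2$. Then $Pf^2\le4Pf$. The values of a member of $\mc G$ at $n$ given points are monotone along one of at most $n^{2d}$ orderings, namely those given by the cells of an arrangement of $\binom n2$ hyperplanes. The entropy of $\mc M$ is at most $C/u$ under every probability measure (van der Vaart and Wellner, 1996, Theorem 2.7.5). Hence $H(u)=C/u+Cd\log n$ and $a=Cr_n^2$ are admissible.

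Taking $g'=g_0$ gives (a). By convexity of $\mc G_\beta$, the pair $(g,g_\beta)$ satisfies $Pf\ge\|g-g_\beta\|^2$ for all $g\in\mc G_\beta$. For $g=\hat g_\beta$ we have $P_nf\le0$, which gives (b). \qed

\subsection{Proof of Lemma \ref{lem:gauss}}

Write $\Psi=\sum_mc_mH_m$ and $\tau=\sin^2\theta$, where we may assume $\tau>0$. By the addition formula for Hermite polynomials,
\begin{equation}\label{eq:binom}
s_k(\theta)^2=\sum_mc_m^2\,P(1\le B_m\le k),\qquad B_m\sim\mathrm{Bin}(m,\tau).
\end{equation}
Let $N(r)=\sum_mc_m^2r^m=E\Psi(A)\Psi(A')$, where $(A,A')$ has the Gaussian density
\[
\varphi_r(a,b)=\frac1{2\pi\sqrt{1-r^2}}\exp\Big\{-\frac{(a+b)^2}{4(1+r)}-\frac{(a-b)^2}{4(1-r)}\Big\}.
\]
The derivative of $P(A>a,A'>b)$ in $r$ is $\varphi_r(a,b)$. Together with \eqref{eq:binom}, this gives
\[
N'(r)=\iint\varphi_r(a,b)\,d\Psi(a)\,d\Psi(b),\qquad s_1^2=\tau N'(1-\tau),\qquad s_\infty^2=\int_{1-\tau}^1N'(r)\,dr .
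\]

(a) We have $\gamma=\int\varphi\,d\Psi\le1$ and $\lambda=\int P(Z>|a|)\,d\Psi(a)\le2\gamma$. Since $\varphi_r(a,b)\le\varphi(a)/\sqrt{2\pi(1-r)}$ for $r\ge0$, we have $N'(r)\le\gamma/\sqrt{2\pi(1-r)}$. It remains to integrate.

(b) Let $\Psi^t(a)=\Psi(\max\{-t,\min(a,t)\})$. Each $s_k(\theta)$ is a seminorm in $\Psi$ bounded by the $L_2$-norm, so replacing $\Psi$ by $\Psi^t$ changes it by at most $e^{-t^2/4}$. For $|a|,|b|\le t$ and $r\ge1-\tau$, the formula for $\varphi_r$ gives $\varphi_r(a,b)\le\{\tau/(1-r)\}^{1/2}e^{t^2\tau}\varphi_{1-\tau}(a,b)$. Hence, for every $t>0$,
\begin{equation}\label{eq:clip}
s_\infty(\theta)^2\le2e^{t^2\tau}s_1(\theta)^2\qquad\text{if }\Psi=\Psi^t .
\end{equation}
This proves (b).

(c) Again we may suppose that $\Psi=\Psi^t$. Applying \eqref{eq:clip} with $\tau$ replaced by $\tau'=\min(\tau,t^{-2})$ gives
\[
\sum_mc_m^2\{1-(1-\tau')^m\}\le2e\sum_mc_m^2\,m\tau'(1-\tau')^{m-1}.
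\]
Let $m_0=C_1/\tau'$, with $C_1\ge1$ so large that for $m>m_0$ the coefficient of $c_m^2$ is at least $1/2$ on the left and at most $1/4$ on the right. Then $\sum_{m>m_0}c_m^2\le8eC_1\sum_{m\le m_0}c_m^2\min(1,m\tau)$. Therefore
\[
s_\infty(\theta)^2\le C\sum_{m\le m_0}c_m^2\min(1,m\tau).
\]
For $m\le m_0$ we have $m\tau\le C_1t^2$. If $k\ge4C_1t^2$, Markov's inequality then gives $P(1\le B_m\le k)\ge(1-e^{-1})\min(1,m\tau)-m\tau/k\ge\frac13\min(1,m\tau)$. Now use \eqref{eq:binom}.

(d) Fix $w$, let $\phi(z)=\Psi(w\cos\theta+z\sin\theta)$, and let $t^2=\log(1/x)/2$. We have $0\le E\{Z\phi^t(Z)\}\le a_1(w)$, so \eqref{eq:clip} with $\tau=1$ gives $\Var\phi^t(Z)\le2e^{t^2}a_1(w)^2$. As $k$ is odd, $\phi(z)-\phi(0)$ has the sign of $z^k$, and $EZ^k=0$. Using $EZ^{2k}\le k^k$, we get
\[
E\{\phi(Z)-\phi^t(Z)\}^2\le t^{-k}E[\{\phi(Z)-\phi(0)\}Z^k]\le(k/t^2)^{k/2}\Big\{\sum_{j=1}^ka_j(w)^2\Big\}^{1/2}.
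\]
Averaging over $w$ yields $s_\infty^2\le4x^{3/2}+2x(k/t^2)^{k/2}$. Finally, $(k/t^2)^{k/2}\ge e^{-t^2/(2e)}\ge x^{1/2}$.

(e) Let $P$ be a centered polynomial of degree at most $k$ with $EP(Z)^2=1$. Gaussian hypercontractivity states that $\|P\|_q\le(q-1)^{k/2}$ for $q\ge2$ (Janson, 1997, Chapter 5). By H\"older's inequality, $|E\Psi(Z)P(Z)|\le x^{1-1/q}q^{k/2}$. Take $q=2\log(1/x)/k$. \qed

\subsection{Proof of Theorem \ref{th:above}}

\emph{Sampling errors.} Condition on the data used before a given vector $z$ is computed, and write $\|w\|^2=Ew(W)^2$. For a unit vector $u\perp\beta$ and an integer $p\ge2$, independence of $\beta^TX$ and $u^TX$ gives $E|Yw(\beta^TX)u^TX|^p\le p!\,\|w\|^2/2$. Note that $(d+\log n)/m\le Cr_n^2$. By Bernstein's inequality and a net of the sphere,
\begin{equation}\label{eq:bern}
|z-Ez|\le Cr_n(\|w\|+r_n)
\end{equation}
with probability at least $1-n^{-2}$. In the same way, $m^{-1}\sum_{I_0}Y_iX_i$ is within $Cr_n$ of $E(YX)$. We work on the event where all these bounds hold, together with Proposition \ref{prop:lse} for the first half of the sample.

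Fix $g=\Psi(\alpha^T\cdot)$, and put $\xi=g_0-g$ and $\delta=\|\xi\|$. We may assume that $\delta_n\le1/e$, since the squared error never exceeds one. If one of the directions $\beta_{l,j}$ makes an angle $\theta\le\pi/2$ with $\alpha$, Proposition \ref{prop:lse}(a) gives
\begin{equation}\label{eq:select}
\|\tilde g_n-g_0\|\le C\{s_\infty(\theta)+\delta_n\}.
\end{equation}
This inequality always holds with $\theta=\pi/2$, because every $\mc G_\beta$ contains the constants.

\emph{The linear estimator.} We have $E(YX)=\gamma\alpha+E\{\xi(X)X\}$, and the last vector has norm at most $\delta$. Hence
\begin{equation}\label{eq:lin}
\gamma\,|\tilde\alpha-\alpha|\le C\delta_n .
\end{equation}
Let $\theta$ be the smaller of $\pi/2$ and the angle between $\tilde\alpha$ and $\alpha$. Lemma \ref{lem:gauss}(a) gives $s_\infty(\theta)^2\le C\delta_n$, and (a) follows from \eqref{eq:select}.

\emph{One step.} Let $t=2\sqrt{\log(1/\delta_n)}\ge2$, so that $e^{-t^2/4}=\delta_n$. Consider a step at which $\eta/2<|\alpha-\beta|\le\eta\le1/t$. Write $\alpha=\beta\cos\theta+v\sin\theta$, and use \eqref{eq:expand} with $W=\beta^TX$ and $Z=v^TX$. We claim that, for a large universal constant $K$,
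\begin{equation}\label{eq:claim}
s_1(\theta)\ge K\delta_n\quad\Longrightarrow\quad z\ne0\ \text{ and }\ v^Tz\ge0.9\,|z| .
\end{equation}
Here $c\le\eta\cot\theta\le C$, and direct calculation gives
\[
a_1(u)=\int\varphi\Big(\frac{b-u\cos\theta}{\sin\theta}\Big)d\Psi(b),\qquad a_0'=a_1\cot\theta .
\]
Define $w^*$ like $w$, with $a_0$ in place of $\hat\Psi_\beta$. Thus $w^*(u)=\cot\theta\int_{-\eta}^\eta a_1(u+y)\,dy$ for $|u|\le1/\eta$.

The function $a_0(\beta^Tx)$ is the projection of $g$ on $\mc G_\beta$, and projection on a convex set is a contraction. So $\|\hat\Psi_\beta-a_0\|\le C\delta_n$ by Proposition \ref{prop:lse}(b). For $|u|\le1/\eta$ and $|y|\le\eta$ we have $\varphi(u)\le e^{3/2}\varphi(u+y)$. It follows that
\[
\|w-w^*\|\le C\delta_n,\qquad\|w^*\|\le Cs_1(\theta).
\]
Next, $\varphi(x+y)+\varphi(x-y)\ge2e^{-y^2/2}\varphi(x)$, which gives $w^*\ge c\,a_1$ on $[-1/\eta,1/\eta]$. Since $0\le a_1\le1$ and $P(|W|>1/\eta)\le\delta_n^2$, we obtain
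\[
E\{w(W)a_1(W)\}\ge c(s_1^2-\delta_n^2)-C\delta_ns_1 .
\]
Finally, $Ez=E\{w(W)a_1(W)\}\,v+E\{\xi(X)w(W)(X-W\beta)\}$, and the last vector has norm at most $\delta\|w\|$. If $s_1\ge K\delta_n$, these bounds and \eqref{eq:bern} show that $z=\mu v+e$, with $\mu\ge cs_1^2$ and $|e|\le Cs_1^2/K$. This proves \eqref{eq:claim}.

\emph{Conclusion.} Let $l$ be the first index with $\eta_l\le1/t$. Then $\eta_l\ge7/(8t)$. By \eqref{eq:lin}, Lemma \ref{lem:gauss}(a) and the hypothesis of (b), we have $|\alpha-\beta_{l,l}|\le\eta_l$. By Lemma \ref{lem:step} and \eqref{eq:claim}, the inequality $|\alpha-\beta_{l,j}|\le\eta_j$ passes from $j$ to $j+1$, unless the angle $\theta$ between $\beta_{l,j}$ and $\alpha$ satisfies $s_1(\theta)<K\delta_n$. In that case $s_\infty(\theta)\le C\delta_n$ by Lemma \ref{lem:gauss}(b). If it never happens, then $|\alpha-\beta_{l,J}|\le1/n$, and $s_\infty^2\le1/n$ for this direction by Lemma \ref{lem:gauss}(a). In both cases \eqref{eq:select} gives (b). \qed

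\section{Proofs for Section \ref{sec:below}}\label{sec:pf2}

\subsection{A general lower bound}

\begin{prop}\label{prop:sq}
Let $d\ge\max(C,k^4)$, $\Psi\in\mc M$ and $\theta\in[0,\pi/2]$, and suppose that $s_k(\theta)\le8^{-k}\delta$. For every $k$-limited algorithm there are a unit vector $\alpha$, a distribution with (A2), binary $Y$ and $\|\Psi(\alpha^T\cdot)-g_0\|\le\delta$, and valid answers, for which
\[
\|\hat g-g_0\|^2\ge(1-d^{-1/4})\,s^2
\]
with probability at least $1/2$. Here $s\ge\max\{0,s_\infty(\theta)-\delta\}$. If $\theta=\pi/2$, then moreover $s^2=\Var g_0(X)$ and $|\Psi(\alpha^T\cdot)-g_0|\le\delta$ everywhere.
\end{prop}

\begin{proof}
\emph{Removing the low degrees.} Polynomials of degree at most $k$ satisfy $\|P\|_2\le e^k\|P\|_1$ under the Gaussian law; this follows from hypercontractivity by interpolation. By the Hahn--Banach theorem, there are functions $\zeta_1,\dots,\zeta_k$, bounded by $e^k$, with $E\zeta_j(Z)H_l(Z)=\one_{\{j=l\}}$ for $1\le j,l\le k$. Put
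\begin{align*}
b(w)&=\min\Big[\frac12,\ 4^k\Big\{\sum_{j=1}^ka_j(w)^2\Big\}^{1/2}\Big],\\
G(w,z)&=b(w)+\{1-2b(w)\}\Big\{\Psi(w\cos\theta+z\sin\theta)-\sum_{j=1}^ka_j(w)\zeta_j(z)\Big\}.
\end{align*}
Since $\sqrt k\,e^k\le4^k$, the last sum is at most $b(w)$ in absolute value whenever $b(w)<1/2$. Hence $0\le G\le1$ and $|G(w,z)-\Psi(w\cos\theta+z\sin\theta)|\le2b(w)$. Moreover, $G(w,\cdot)$ is orthogonal to $H_1,\dots,H_k$.

Write $x=(x_1,x')\in\RR\times\RR^{d-1}$. For a unit vector $v\in\RR^{d-1}$, let $Y$ be Bernoulli with mean $G_v(x)=G(x_1,v^Tx')$, and let $\alpha=(\cos\theta,v\sin\theta)$. Then $\|G_v-\Psi(\alpha^T\cdot)\|\le2\cdot4^ks_k(\theta)\le\delta$. Let $\bar G(x)=EG(x_1,Z)$ and $s=\|G_v-\bar G\|$. The number $s$ does not depend on $v$, and $s\ge s_\infty(\theta)-\delta$. If $\theta=\pi/2$, then $b$ and $\bar G$ are constant, which gives the last sentence of the proposition. We may assume that $s>0$.

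\emph{Counting.} The unit vectors $F_v=(G_v-\bar G)/s$ of $L_2(\QQ)$ involve only Hermite degrees above $k$ in $v^Tx'$, so $|\langle F_v,F_{v'}\rangle|\le|v^Tv'|^{k+1}$. Two independent uniform unit vectors satisfy $P(|v^Tv'|>y)\le2e^{-(d-1)y^2/2}$. Hence there is a set $\mc V$ of $\lfloor e^{\sqrt d/8}\rfloor$ unit vectors whose pairwise inner products are at most $d^{-1/4}$ in absolute value.

Suppose that $\|q\|\le1$ and that $|\langle F_v,q\rangle|>y$ for $N$ members of $\mc V$. Adding these $F_v$ with suitable signs gives $N^2y^2\le N+N^2d^{-(k+1)/4}$. Therefore
\begin{equation}\label{eq:count}
N\le2/y^2\qquad\text{whenever }y^2\ge2d^{-(k+1)/4}.
\end{equation}

Fix the internal randomness of the algorithm, and answer each query by its exact expectation under the regression function $\bar G$. Under $G_v$, the expectation of a query $q$ differs from this answer by $s\langle F_v,q(\cdot,1)-q(\cdot,0)\rangle$. By \eqref{eq:count}, each answer is valid for all but $d^{(k+1)/4}$ members of $\mc V$. Let $\hat g$ be the output, and apply \eqref{eq:count} with $y=d^{-1/8}$ to the unit vector along $\hat g-\bar G$, if this difference is not zero. For all but $2d^{1/4}$ members of $\mc V$, we get $\|\hat g-G_v\|^2\ge(1-d^{-1/4})s^2$.

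The number of exceptional vectors is at most $e^{\sqrt d/16}d^{(k+1)/4}+2d^{1/4}$, which is less than half the size of $\mc V$. Averaging over the internal randomness, we find a vector $v$ that is exceptional with probability at most $1/2$. For this $v$, give the above answer whenever it is valid, and the true expectation otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:below}]
Let $x=\delta(c_0k/L)^{k/2}$ with $c_0<1$. Since $k\le L$, we have $L\le\log(1/x)\le L\{2+\log(1/c_0)\}$. By Lemma \ref{lem:gauss}(e), $\lambda(g)\le x$ implies $s_k(\pi/2)\le\delta[2ec_0\{2+\log(1/c_0)\}]^{k/2}$. This is at most $8^{-k}\delta$ if $c_0$ is small, and Proposition \ref{prop:sq} applies with $\theta=\pi/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:modulus}}\label{sec:spectral}

For (b), apply Proposition \ref{prop:sq} to an angle with $s_k(\theta)\le8^{-k}\delta$ and $s_\infty(\theta)\ge\frac34\omega_k(\Psi,8^{-k}\delta)$.

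For (a), divide $\RR$ into $M=\lceil\eps^{-2}\rceil$ intervals $E_l$ of equal Gaussian probability. Given a unit vector $\beta$, let $W=\beta^TX$ and $X^\perp=X-W\beta$. Let $\mathbf H_j(X^\perp)$ be the symmetric tensor on $\beta^\perp$ such that $\langle\mathbf H_j(X^\perp),u^{\otimes j}\rangle=H_j(u^TX)$ for all unit vectors $u\perp\beta$. For $f\in L_2(\QQ)$, consider the tensors
\[
\sqrt M\,E\{f(X)\one_{E_l}(W)\mathbf H_j(X^\perp)\},\qquad1\le l\le M,\quad1\le j\le k .
\]
Unfold each along its first index, and place the results side by side in a matrix $T(f)$ with $d$ rows. By Bessel's inequality, the Frobenius norm of $T(f)$ is at most $\|f\|$. The sample version $\hat T$ of $T(g_0)$, based on $n'$ observations, has mean squared Frobenius error at most $Mkd^k/n'$.

We grow two binary trees of directions, with roots $\pm(1,0,\dots,0)$. At a node $\beta$ of depth $j$, compute $\hat T$ from fresh observations and let $u\perp\beta$ be a leading left singular vector. The children of $\beta$ are the unit vectors along $\beta\pm\eta_ju/4$. We stop at the first depth with $\eta_j\le\eps^2$, so there are at most $\eps^{-C}$ nodes. With $n'=(d^k/\eps)^C$, Markov's inequality shows that $\hat T$ is within $\eps$ of $T(g_0)$ at all nodes, with probability at least $1-\eps/2$. Let $\hat g$ be the LSE restricted to these directions, computed on a further sample large enough that the remainder $r_n$ is at most $\eps$.

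Fix $g$, and consider a node with $\alpha=\beta\cos\theta+v\sin\theta$ and $\theta\le\pi/2$. By \eqref{eq:expand}, the tensors of $g$ are multiples of $v^{\otimes j}$, so $T(g)=vb^T$ for some vector $b$. Let $\bar g$ be obtained by averaging $g$ over $W$ within each $E_l$, with $X^\perp$ fixed. Since $g$ is monotone in $W$ with values in $[0,1]$, we have $\|g-\bar g\|^2\le1/M$. Now $|b|$ is the norm of the part of $\bar g$ of degrees $1,\dots,k$ in $X^\perp$, so $|b|\ge s_k(\theta)-\eps$.

The matrix $\hat T$ is within $\delta+\eps$ of $vb^T$, so its second singular value is at most $\delta+\eps$. This gives $|b|\,|v-uu^Tv|\le2(\delta+\eps)$. In particular, $s_k(\theta)\ge10(\delta+\eps)$ implies $|u^Tv|\ge0.9$.

One of the roots is within $\eta_0=\sqrt2$ of $\alpha$. By Lemma \ref{lem:step}, we can descend from it, keeping $|\alpha-\beta|\le\eta_j$, until we reach either a node with $s_k(\theta)<10(\delta+\eps)$ or a leaf. In the first case $s_\infty(\theta)\le\omega_k(\Psi,10(\delta+\eps))$. In the second, $s_\infty(\theta)\le\eps$ by Lemma \ref{lem:gauss}(a). Proposition \ref{prop:lse}(a) completes the proof. \qed

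\subsection{Proof of Corollary \ref{cor:rate}}

Apply Theorem \ref{th:modulus}(a) with $\eps=\delta$. The upper bound in (a) follows from Lemma \ref{lem:gauss}(d) with $x=20\delta$. The upper bound in (b) follows from Lemma \ref{lem:gauss}(c) with $t^2=4L$ and $k=\lceil CL\rceil$.

For the lower bounds, take $\Psi=\one_{(t,\infty)}$, where $P(Z>t)=p:=\delta(c_0k/L)^{k/2}$. Then $\lambda(g)=p$, and $p\ge\delta^{5/4}$ for $k\le cL$. The standard deviation of $g(X)$ is at least $\sqrt{p/2}\ge2\delta$, so $\Var g_0(X)\ge p/8$ in Theorem \ref{th:below}. The squared error is therefore at least $p/16$, which gives both claims. \qed

\section{Proof of Theorem \ref{th:lc}}\label{sec:pf3}

We use the following facts; see Lov\'asz and Vempala (2007, Section 5) and, for the concavity of $I$, Bobkov (1996).
\begin{itemize}
\item Log-concavity is preserved by affine maps and by conditioning on convex sets.
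\item Let $A$ be a real log-concave variable with standard deviation $\sigma$, density $f$ and distribution function $F$. Then $c/\sigma\le f(F^{-1}(1/2))\le\sup f\le1/\sigma$ and $P(|A-EA|>x\sigma)\le e^{1-x}$. The function $I=f\circ F^{-1}$ is concave on $(0,1)$. Consequently, with $p_t=\min(t,1-t)$,
\begin{equation}\label{eq:I}
|I(t')-I(t)|\le I(t)\,|t'-t|/p_t .
\end{equation}
\item A centered log-concave density on $\RR^2$ with identity covariance is at least $c$ on the disc of radius $1/9$ about the origin.
\end{itemize}

\subsection{The estimator and the main steps of the proof}\label{sec:lcalg}

After an affine change of coordinates computed from a pilot sample, we may assume that $|EX|\le1$ and that the covariance matrix of $X$ has its eigenvalues in $[1/2,2]$. Let $m=\lceil\log_2(1/\eps)\rceil$ and $M=2^{10m}$.

Given a unit vector $\beta$, use empirical quantiles of $\beta^TX$ to divide $\RR^d$ into $M$ slabs $S$, the $i$th boundary having true level within $1/(4M)$ of its nominal level $i/M$. For $j=1,\dots,m$, let $D_{-j}=[2^{-j-1},2^{-j}]$ and $D_j=1-D_{-j}$. The \emph{zone} $R_j$ is the union of the slabs whose nominal levels fill $D_j$. A subscript $S$ indicates conditioning on $X\in S$. Let $\Pi_S$ be the projection in $L_2(\QQ_S)$ on the affine functions of mean zero, and let $P_S=\Pi_Sg_0$. With $(X,Y)$ and $(X',Y')$ drawn independently given $S$, define
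\[
T_j=\sum_{S\subset R_j}\QQ(S)\|P_S\|_S^2,\qquad
z_j=\sum_{S\subset R_j}\QQ(S)\,E_S\{|P_S(X)|\,(Y-Y')(X-X')\}.
\]
The law $\QQ_S$ is log-concave, and its covariance matrix has eigenvalues in $[cM^{-2},CM]$. Hence the sample versions $\hat T_j$ and $\hat z_j$, based on $(d/\eps)^C$ fresh observations, have errors at most $\eps^9$, outside an event whose probability is any prescribed power of $\eps$.

A \emph{run} is specified by a starting vector $x=\pm(1,0,\dots,0)$, a threshold $b\in\{2^i\eps^2:i\ge0\}$ with $b\le4$, and thresholds $b_j\in\{b/m,2b/m,\dots\}\cup\{\infty\}$, $1\le|j|\le m$, whose finite members add up to at most $6b$. There are at most $e^{Cm}\le\eps^{-C}$ runs. A run repeats the following step, with $\beta=x/|x|$.
\begin{enumerate}
\item If $\hat T_j\ge Kb$ for some $j$, replace $x$ by $x+\hat z_j$.
\item Otherwise, if $\hat T_j\ge Kb_j$ for some $j$, replace $x$ by $x+\hat z_j$.
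\item Otherwise stop, and record the function that equals on each slab the sample mean of $Y$ on that slab.
\end{enumerate}
Here $K$ is a large universal constant. A run is discarded if it reaches $x=0$ or lasts for more than $\eps^{-17}$ steps. The estimator $\hat g$ is the recorded function with the smallest squared loss on a fresh sample. We work on the event, of probability at least $1-\eps$, that all the estimates in all the runs have the stated accuracy, and that the slab means and the final losses have errors at most $\eps$.

Fix $g=\Psi(\alpha^T\cdot)$ and put $\xi=g_0-g$. Let $\rho_S$ be the mean absolute deviation of $g(X)$ from its median under $\QQ_S$. The first lemma says that a zone either supplies a perceptron update, or certifies that $g$ varies little within its slabs.

\begin{lemma}\label{lem:cut}
For all $\beta$ and $j$, we have $|\beta^Tz_j|\le C\eps^9$ and $|z_j|\le2$. Let $b'\ge\max(\eps^3,\|\xi\one_{R_j}\|^2)$.
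\begin{itemize}
\item[(a)] If $\hat T_j\ge Kb'$, then $\alpha^Tz_j\ge c\eps^8$.
\item[(b)] If $\hat T_j<Kb'$, then $\sum_{S\subset R_j}\QQ(S)\rho_S^2\le Cb'$.
\end{itemize}
\end{lemma}

The other two lemmas turn such certificates into error bounds. Let $A$ and $W$ be the standardized versions of $\alpha^TX$ and $\beta^TX$, let $r$ be their correlation, and let $\vartheta=\sqrt{1-r^2}$. Let $U=F_A(A)$ and $V=F_W(W)$, and write $a_t$ and $w_t$ for the quantiles of order $t$. Up to an additive constant, $g(X)=\int\one_{\{U>t\}}\,d\nu(t)$ almost surely, where $\nu$ is a measure on $(0,1)$ of mass at most one. Then
\begin{equation}\label{eq:layer}
\lambda(g)=\int p_t\,d\nu(t),\qquad\rho_S=\int\min\{\QQ_S(U>t),\QQ_S(U\le t)\}\,d\nu(t).
\end{equation}
Put $\Delta_t=P(U>t\ge V)=P(V>t\ge U)$.

\begin{lemma}\label{lem:angle}
We have $\sum_S\QQ(S)\rho_S\ge c\,\vartheta\,\lambda(g)^5$.
\end{lemma}

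\begin{lemma}\label{lem:near}
Let $\mc T$ be a Borel set of levels $t$ with $\Delta_t\le p_t/20$. Then
\[
E\Big\{\int_{\mc T}(\one_{\{U>t\}}-\one_{\{V>t\}})\,d\nu(t)\Big\}^2\le C\sum_S\QQ(S)\rho_S^2+\frac CM,
\]
where the sum is over the slabs on which $V$ comes within $p_t/100$ of some $t\in\mc T$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:cut}}

By concavity of $I$, the density of $\beta^TX$ varies by a bounded factor on each zone, and is at least $c\eps$ there. The slabs of a zone thus have comparable widths, at most $C/(M\eps)\le C\eps^9$. Since $\|P_S\|_S\le1$, this gives the bound on $\beta^Tz_j$. The bound on $|z_j|$ follows from the Cauchy--Schwarz inequality.

\emph{Comparing slabs.} Let $\sigma_S$ be the standard deviation of $A$ given $S$. We show that the $\sigma_S$ in a zone are within a universal factor of a common value $\sigma$. Let $S_0$ and $S_2$ be two slabs of the zone, and let $S_1=(S_0+S_2)/2$, so that $\QQ(S_1)\le C\QQ(S_0)$. Let $f_i$ be the density of $A$ on the event $X\in S_i$, with total mass $\QQ(S_i)$. Log-concavity of $\QQ$ gives $f_1((a+a')/2)\ge\{f_0(a)f_2(a')\}^{1/2}$. Integrating over $a$, we get
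\[
\QQ(S_1)\ge\tfrac12\,\QQ(S_0)\,(\sup f_2/\sup f_0)^{1/2}.
\]
Since $\sup f_i$ is of the order of $\QQ(S_i)/\sigma_{S_i}$, we conclude that $\sigma_{S_0}\le C\sigma_{S_2}$.

\emph{One slab.} Let $a$ be the median of $A$ given $S$, and let $g^\circ$ be the value of $g$ where $A=a$. The conditional density of $A$ is at most $1/\sigma_S$, so $E_S(a-A)_+$ and $E_S(A-a)_+$ are both at least $\sigma_S/8$. Write $g'$, $A'$ and $\xi'$ for the values at $X'$. By monotonicity $(g-g')(A-A')\ge0$. Keeping only the case where $A'$ and $A$ are on opposite sides of $a$, we get
\begin{equation}\label{eq:mono}
E_S\{(g-g')(A-A')\mid X\}\ge\sigma_S\,|g(X)-g^\circ|/8 .
\end{equation}
Taking expectations gives $\sigma_S\rho_S/16\le\Cov_S(g,A)\le\sigma_S\|\Pi_Sg\|_S$. Hence $\rho_S\le16(\|P_S\|_S+\|\xi\|_S)$, which proves (b).

Next, $E_S(|P_S||g-g^\circ|)\ge E_S(P_Sg)\ge\|P_S\|_S^2-\|P_S\|_S\|\xi\|_S$. The $L_4$- and $L_2$-norms of affine functions are comparable under a log-concave law, so H\"older's inequality gives $E_S|P_S(\xi-\xi')(A-A')|\le C\sigma_S\|P_S\|_S\|\xi\|_S$. With \eqref{eq:mono}, we obtain
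\[
E_S\{|P_S(X)|(Y-Y')(A-A')\}\ge\sigma_S\big(\tfrac18\|P_S\|_S^2-C\|P_S\|_S\|\xi\|_S\big).
\]
Summing over the zone gives $\alpha^Tz_j\ge\sigma(cT_j-C\sqrt{T_jb'})\ge c\,\sigma\eps^3$ in case (a), if $K$ is large.

It remains to bound $\sigma$ from below. In case (a), $\sum_{S\subset R_j}\QQ(S)\Var_Sg\ge(\sqrt{T_j}-\sqrt{b'})^2\ge\eps^3$. On the other hand, $\Var_Sg\le\frac12E_S|g-g'|=\int E_S\one_{\{A\le a_t<A'\}}\,d\nu(t)$. For any $y>0$, the event $A\le a_t<A'$ implies that $a_t-y<A\le a_t$ or $A'-A>y$. Hence $\eps^3\le y+C\sigma^2/y^2$. Taking $y=\eps^3/2$ gives $\sigma\ge c\eps^{9/2}$, which proves (a). \qed

\subsection{Proof of Lemma \ref{lem:angle}}

Assume that $\vartheta>0$. Write $W=rA+\vartheta B$, where $(A,B)$ is centered with identity covariance and has density $h$. Fix $t$ and put $p=p_t$. By symmetry, we may suppose that $a_t\ge0$.

We have $P(A>a_t+p/2)\ge p/2$ and $P(A^2+B^2>8/p)\le p/4$. Hence there is a point of norm at most $\sqrt{8/p}$, with first coordinate above $a_t+p/2$, at which $h\ge cp^2$. By log-concavity, $h\ge cp^2$ on the convex hull of this point and the disc of radius $1/9$ about the origin. This hull contains a disc of radius $\varrho=cp^{3/2}$ centered on the line $\{A=a_t\}$.

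For $w$ in an interval of length $\vartheta\varrho$, the line $\{W=w\}$ crosses $\{A=a_t\}$ within $\varrho/2$ of the center. It then has a segment of length $\varrho/2$ inside the disc on each side of the crossing. So the densities of $W$ on the two events $\{U>t\}$ and $\{U\le t\}$ are both at least $cp^2\varrho$ on this interval. It follows that
\[
\sum_S\min\{P(U>t,X\in S),P(U\le t,X\in S)\}\ge c\,\vartheta\,p^5 .
\]
Integrate with respect to $\nu$, and use \eqref{eq:layer} and Jensen's inequality. \qed

\subsection{Proof of Lemma \ref{lem:near}}

The integral over the levels with $\Delta_t<16/M$ is bounded by one and has $L_1$-norm at most $32/M$. We may thus assume that $\Delta_t\ge16/M$ on $\mc T$. Fix $t\in\mc T$ and write $\Delta=\Delta_t$.

\emph{A tail bound.} The function $G(w)=P(U>t,W\le w)$ is log-concave, with $G(w_t)=\Delta$ and $G(w_{t+2\Delta})\ge2\Delta$. Hence, for $s<t$, we have $G(w_s)\le\Delta2^{-y}$ with $y=(w_t-w_s)/(w_{t+2\Delta}-w_t)$. Put $x=(t-s)/\Delta$ and $\ell=(1-t)/\Delta\ge20$. Concavity of $\log(1-F_W)$ gives
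\[
y\ge\frac{\log(1+x/\ell)}{-\log(1-2/\ell)}\ge\frac{9\ell}{20}\log\Big(1+\frac x\ell\Big)\ge9\log\Big(1+\frac x{20}\Big).
\]
Therefore
\begin{equation}\label{eq:tail}
P(U>t,V\le s)\le\Delta\Big(1+\frac{t-s}{20\Delta}\Big)^{-6}.
\end{equation}
The same argument applies with $U$ and $V$ exchanged, and after changing the signs of both $A$ and $W$. Now let
\[
\Gamma(s,t)=E\{(\one_{\{U>s\}}-\one_{\{V>s\}})(\one_{\{U>t\}}-\one_{\{V>t\}})\}.
\]
This is the probability that both $s$ and $t$ lie between $U$ and $V$. We have shown that, for all $s$,
\[
\Gamma(s,t)\le C\Delta_t\,k_t(s),\qquad\text{where }k_t(v)=(1+|v-t|/\Delta_t)^{-2}.
\]
If $s,t\in\mc T$ and $\Delta_t\le\Delta_s$, integration over $|v-t|\le\Delta_t$ shows that $\int k_sk_t\,dv\ge c\Delta_tk_t(s)$. As $\Gamma$ is symmetric, the expectation in the lemma is
\begin{equation}\label{eq:kernel}
\iint_{\mc T\times\mc T}\Gamma\,d\nu\,d\nu\le C\int_\RR\Big\{\int_{\mc T}k_t(v)\,d\nu(t)\Big\}^2dv .
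\end{equation}

\emph{Removing the tails.} Let $J_t=[t-\Delta_t/8,t+\Delta_t/8]$. Let $\phi\ge0$ belong to $L_2(\RR)$, and let $\phi^*$ be its Hardy--Littlewood maximal function. We have $\int k_t\phi\le C\Delta_t\phi^*(v)$ for every $v\in J_t$, so $\int k_t\phi\le C\int_{J_t}\phi^*$. By duality and the maximal inequality $\|\phi^*\|_2\le C\|\phi\|_2$, we may replace $k_t$ by $\one_{J_t}$ in \eqref{eq:kernel}.

\emph{Slabs near a level.} Let $q(v)=P(U>t\mid V=v)$. We claim that
\begin{equation}\label{eq:q}
1/30\le q(v)\le29/30\qquad\text{for }|v-t|\le\Delta/4 .
\end{equation}
We have $\int_0^tq=\int_t^1(1-q)=\Delta$, and \eqref{eq:tail} gives $\int_0^{t-4\Delta}q\le\Delta/2$. So $q\ge1/15$ at some point of $[t-4\Delta,t-\Delta/4]$, and $q\ge1/2$ at some point of $[t+\Delta/4,t+4\Delta]$. The function $w\mapsto f_W(w)q(F_W(w))$ is log-concave, hence unimodal. By \eqref{eq:I}, $f_W$ varies by a factor of at most $3/2$ over these levels. This gives the lower bound in \eqref{eq:q}, and the upper bound follows by symmetry.

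A slab whose levels meet $J_t$ has all its levels within $\Delta/8+2/M\le\Delta/4$ of $t$. By \eqref{eq:layer} and \eqref{eq:q}, we thus have $\int_{\mc T}\one_{J_t}(v)\,d\nu(t)\le30\rho_S$ whenever the level $v$ belongs to the slab $S$. Since $\Delta_t/8\le p_t/100$, the lemma follows. \qed

\subsection{Completion of the proof}

Take the starting vector with $\alpha^Tx\ge0$, and the threshold $b$ with $\delta^2+\eps^2\le b<2(\delta^2+\eps^2)$. All thresholds are at least $\eps^2/m\ge\eps^3$. Call an update by $\hat z_j$ \emph{correct} if the threshold that caused it, $b$ or $b_j$, is at least $\|\xi\one_{R_j}\|^2$. Updates of type 1 are always correct.

By Lemma \ref{lem:cut}, a correct update increases $\alpha^Tx$ by at least $c\eps^8$, and increases $|x|^2$ by at most $C\eps^9|x|+C$. After $N$ correct updates, induction gives
\[
c\eps^8N\le\alpha^Tx\le|x|\le C\eps^9N+C\sqrt{N+1}.
\]
So a run whose updates are all correct keeps $x\ne0$ and $\alpha^Tx\ge0$, and stops within $C\eps^{-16}<\eps^{-17}$ steps.

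The zone $R_j$ has probability at most $2^{-|j|}$, and the slabs outside the zones have total probability at most $2\eps$. At a step where no update of type 1 is available, Lemma \ref{lem:cut}(b) and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:L1}
\sum_S\QQ(S)\rho_S\le C\sum_j(2^{-|j|}b)^{1/2}+2\eps\le C(\delta+\eps).
\end{equation}
Note also that a recorded function has squared error at most $C\{\sum_S\QQ(S)\Var_Sg+\delta^2+\eps^2\}$.

\emph{Proof of (a).} Take $b_j=\infty$ for all $j$. This run stops, and \eqref{eq:L1} holds at its last step. Since $\Var_Sg\le\rho_S$, the claim follows.

\emph{Proof of (b).} Let $\mc T$ be the set of levels $t$ in the support of $\nu$ with $p_t\ge\eps$. Let $\mc J$ be the set of $j$ such that $D_j$ comes within $p_t/4$ of some $t\in\mc T$. Let $\tilde D_j$ be $D_j$ extended on each side by a tenth of its length. Choose
\[
b_j=\frac bm\Big(1+\Big\lceil\frac mb\,\|\xi\one_{\{U\in\tilde D_j\}}\|^2\Big\rceil\Big)\quad\text{for }j\in\mc J,\qquad b_j=\infty\quad\text{otherwise}.
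\]
These thresholds do not depend on $\beta$. Each level lies in at most two of the $\tilde D_j$, so the finite ones add up to at most $2\delta^2+4b\le6b$.

We show by induction that all updates of this run are correct. Consider a step at which the earlier updates were correct and no update of type 1 is available. By \eqref{eq:L1} and Lemma \ref{lem:angle}, $\vartheta\le C(\delta+\eps)/\lambda(g)^5$, which is small by hypothesis. Since $\alpha^T\beta\ge0$ and the covariance matrix is well conditioned, $r$ is close to $1$ rather than to $-1$. So the centered log-concave variable $A-W$ has standard deviation at most $\sqrt2\,\vartheta$. If the constant in the hypothesis of (b) is small enough, then
\begin{equation}\label{eq:close}
|A-W|\le C\vartheta\log(1/\eps)\le\kappa(g)/2400
\end{equation}
outside an event of probability at most $\eps^4$.

Let $t\in\mc T$, and let $t'$ satisfy $|t'-t|\le2p_t$ and $p:=p_{t'}\ge p_t/3$. By \eqref{eq:I}, the density of $A$ is at most $4p_t/\kappa(g)$ at levels within $p/50$ of $t'$. The quantiles $a_{t'+ip/100}$, $|i|\le2$, are therefore at least $\kappa(g)/1200$ apart. As $\eps^4<p/100$, \eqref{eq:close} gives
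\[
a_{t'-p/100}-\kappa(g)/2400\le w_{t'}\le a_{t'+p/100}+\kappa(g)/2400 .
\]
Hence, outside the exceptional event,
\begin{equation}\label{eq:ranks}
U>t'+p/50\ \Longrightarrow\ V>t'\ \Longrightarrow\ U>t'-p/50 .
\end{equation}
For $j\in\mc J$, this applies to the levels of both boundaries of $R_j$. So $X\in R_j$ implies $U\in\tilde D_j$ outside the exceptional event, and $\|\xi\one_{R_j}\|^2\le b_j$. An update of type 2 is thus correct, which completes the induction.

The run therefore stops. At its last step, Lemma \ref{lem:cut}(b) gives
\[
\sum_{j\in\mc J}\sum_{S\subset R_j}\QQ(S)\rho_S^2\le Cb .
\]
Taking $t'=t$ in \eqref{eq:ranks} gives $\Delta_t\le p_t/50+\eps^4\le p_t/20$ for all $t\in\mc T$. So Lemma \ref{lem:near} applies, and the slabs in its sum lie in zones with $j\in\mc J$. The levels with $p_t<\eps$ contribute an integral that is bounded by one and has $L_1$-norm at most $2\eps$. Hence $g(X)$ is within squared distance $C(b+\eps)$ of a constant plus $\int\one_{\{V>t\}}\,d\nu(t)$. The latter is a monotone function of $W$ with total variation at most one, so it is within squared distance $2/M$ of its slab averages. It follows that $\sum_S\QQ(S)\Var_Sg\le C(\delta^2+\eps)$, which proves (b). \qed

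\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Balabdaoui, F., Durot, C. and Jankowski, H. (2019). Least squares estimation in the monotone single index model. \emph{Bernoulli} 25, 3276--3310. arXiv:1610.06026.
\item Balabdaoui, F., Groeneboom, P. and Hendrickx, K. (2019). Score estimation in the monotone single-index model. \emph{Scand. J. Stat.} 46, 517--544.
\item Bobkov, S. (1996). Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.} 24, 35--48.
\item Brillinger, D. R. (1983). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}. Wadsworth.
\item Diakonikolas, I., Diakonikolas, J., Kane, D. M., Wang, P. and Zarifis, N. (2023). Near-optimal bounds for learning Gaussian halfspaces with random classification noise. \emph{NeurIPS}.
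\item Diakonikolas, I., Iakovidis, G., Kane, D. M. and Ma, M. (2026). Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.
\item Diakonikolas, I., Iakovidis, G., Kane, D. M. and Ren, L. (2025). Algorithms and SQ lower bounds for robustly learning real-valued multi-index models. \emph{NeurIPS}.
\item Diakonikolas, I., Kane, D. M., Kontonis, V., Tzamos, C. and Zarifis, N. (2022). Learning general halfspaces with general Massart noise under the Gaussian distribution. \emph{STOC}.
\item Diakonikolas, I., Kane, D. M. and Ma, M. (2026). Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961.
\item Diakonikolas, I., Kane, D. M., Pittas, T. and Zarifis, N. (2021). The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}.
\item Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}.
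\item Gollakota, A., Gopalan, P., Klivans, A. R. and Stavropoulos, K. (2023). Agnostically learning single-index models using omnipredictors. \emph{NeurIPS}.
\item Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. \emph{Ann. Statist.} 46, 1415--1444.
\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\item Kakade, S. M., Kalai, A. T., Kanade, V. and Shamir, O. (2011). Efficient learning of generalized linear and single index models with isotonic regression. \emph{NIPS}.
\item Kalai, A. T. and Sastry, R. (2009). The Isotron algorithm: high-dimensional isotonic regression. \emph{COLT}.
\item Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. \emph{J. ACM} 45, 983--1006.
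\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.
\item Sz\"or\'enyi, B. (2009). Characterizing statistical query learning: simplified notions and proofs. \emph{ALT}.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wang, P., Zarifis, N., Diakonikolas, I. and Diakonikolas, J. (2025). Robustly learning monotone single-index models. arXiv:2508.04670.
\item Zarifis, N., Wang, P., Diakonikolas, I. and Diakonikolas, J. (2024). Robustly learning single-index models via alignment sharpness. \emph{ICML}.
\item Zarifis, N., Wang, P., Diakonikolas, I. and Diakonikolas, J. (2025). Robustly learning monotone generalized linear models via data augmentation. \emph{COLT}.
\item Zheng, Z. (2026). Proper agnostic learning of affine halfspaces under log-concave marginals. arXiv:2611.04344.
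\end{list}
\endgroup

\end{document}
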